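\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{letthm}{Theorem}
\renewcommand{\theletthm}{\Alph{letthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}

\title[A short proof of the recursion for attraction rates]{A short proof of the recursion for attraction rates of a superattracting germ in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gignac and Ruggiero proved that the attraction rates of the iterates of a dominant superattracting germ $f\colon(\C^2,0)\to(\C^2,0)$ eventually satisfy an integral linear recursion, of order at most two for a suitable iterate. We give a short proof that requires no classification of the dynamics on the valuative tree. The main new step bounds the periods of periodic valuations by counting branches of the critical curve.
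\end{abstract}

\maketitle

\section*{Introduction}

Let $f=(f_1,f_2)\colon(\C^2,0)\to(\C^2,0)$ be a holomorphic germ. We assume that $f$ is \emph{dominant}, so that its Jacobian determinant $J_f$ is not identically zero. The \emph{attraction rate} $c(f)$ is the smaller of the orders of vanishing of $f_1$ and $f_2$ at the origin, and $f$ is \emph{superattracting} if $c(f^n)\to\infty$. Favre and Jonsson \cite{FJ07} proved that $\lim c(f^n)^{1/n}$ is a quadratic integer, and Gignac and Ruggiero \cite[Theorem A]{GR14} went on to describe the sequence $c(f^n)$ itself. This article gives a short proof of the latter theorem, in the explicit form of \cite[Theorem D]{GR21}.

\begin{letthm}[Gignac--Ruggiero]\label{thm:main}
For every dominant superattracting holomorphic germ $f\colon(\C^2,0)\to(\C^2,0)$ there are integers $m\geq1$, $a$ and $b$ such that the numbers $c_n:=c(f^n)$ satisfy
\[
c_{n+2m}=a\,c_{n+m}+b\,c_n\qquad\text{for all large }n.
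\]
Thus the attraction rates of the iterates of $f$ eventually obey an integral linear recursion, and those of the iterates of $f^m$ eventually obey one of order at most $2$.
\end{letthm}

The germ $f$ induces a self-map $f_\bullet$ of the valuative tree of \cite{FJ04}, and the earlier proofs of Theorem~\ref{thm:main} begin by classifying its dynamics. In \cite{GR14}, the eigenvaluations and local basins of \cite{FJ07} are combined with an equicontinuity estimate to prove a global convergence theorem. Ends, irrational valuations and divisorial valuations are treated separately. Segments of periodic valuations form a further case, which uses intersection theory on blowups and the exceptional set of a rational map. The memoir \cite{GR21} treats normal surface singularities. It introduces the \emph{angular distance}, which $f_\bullet$ does not increase, and again obtains the recursion from a classification, proved separately for finite and non-finite germs.

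We follow a single orbit, $\nu_n=f_\bullet^n\ord_0$, and we never prove that it converges. It suffices to locate $\nu_n$ relative to finitely many rays of the tree. If no quasimonomial valuation is fixed, the orbit is trapped in a region where $c_{n+1}/c_n$ is constant. If one is fixed, a count of critical branches shows that all periods are bounded. The periodic points then form a closed set, and on our rays we may choose the one that is asymptotically closest to the orbit. Along an arithmetic progression, the orbit then either projects to this point, or enters a region on which an iterate of $f$ acts through a $2\times2$ matrix.

The only results we quote are Propositions~\ref{prop:tree} and~\ref{prop:map}. They describe the tree and the action of a single germ on it, and do not involve iteration. We use no eigenvaluation theorem, local basins, tangent maps or intersection theory. We do not distinguish between types of valuations, or between finite and non-finite germs. On the other hand, we do not recover the convergence theorem of \cite{GR14} or the stable models of \cite[Theorem B]{GR14}.

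Several ideas are borrowed. The angular distance and its non-expansion (Lemmas~\ref{lem:ratio} and~\ref{lem:nonexp}) are due to \cite{GR21}; the distance is a form of Hilbert's projective metric, as used in \cite{Bir57}. Section~\ref{sec:nofix} adapts the fixed point arguments of \cite[\S4]{FJ07} and \cite{Jon15}. The alternative between wandering and periodic directions, with a $2\times2$ matrix in the periodic case, appears in \cite[\S6]{GR14}, following \cite{FJ11}. Our choice of periodic point is an asymptotic center in the sense of Edelstein \cite{Ede72}, and our argument for integrality resembles the value group argument of \cite[\S8.5]{Jon15}. What is new is the direct bound on periods (Proposition~\ref{prop:periods}) and its use in place of the classification (Proposition~\ref{prop:center}).

Shibata \cite{Shi26} recently extended the theorem of Favre and Jonsson to two-dimensional regular local rings of any characteristic, and showed that Theorem~\ref{thm:main} fails in positive characteristic. We will see that the bound on periods fails for his example.

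Sections~\ref{sec:tree} and~\ref{sec:dyn} set up the tree and the map $f_\bullet$. Sections~\ref{sec:nofix} and~\ref{sec:fix} study the orbit of $\ord_0$, first without and then with a fixed valuation. Theorem~\ref{thm:main} is proved in \S\ref{sec:proof}, and \S\ref{sec:ex} contains two examples.

\section{The tree of quasimonomial valuations}\label{sec:tree}

\subsection{Rays, skewness and thinness}
Let $R=\C[[x,y]]$, with maximal ideal $\fm$, and let $\ord_0$ be the $\fm$-adic valuation. For valuations $\nu,\mu$ on $R$ we write $\nu\leq\mu$ if $\nu(\psi)\leq\mu(\psi)$ for all $\psi\in R$. Let $\cQ$ be the set of quasimonomial valuations centered at the origin, normalized by $\min\{\nu(x),\nu(y)\}=1$. This is the valuative tree with its ends removed. Its elements vanish on units and are finite on $R\smallsetminus\{0\}$. We need only the following facts, proved in \cite[Chapter 3]{FJ04} and summarized in \cite[\S\S1.3, 1.5, 1.7]{FJ07}.

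\begin{prop}\label{prop:tree}
The poset $\cQ$ is a tree with root $\ord_0$, in which any two points have an infimum $\nu\wedge\mu$.
\begin{enumerate}
\item Each irreducible $\phi\in\fm$ determines a totally ordered, downward closed subset $L_\phi\subset\cQ$, called a \emph{ray}. The rays cover $\cQ$, and two distinct rays have a largest common point. The \emph{skewness} $\alpha\colon\cQ\to[1,\infty)$ restricts to an increasing bijection $L_\phi\to[1,\infty)$ on every ray.
\item For $\nu\in\cQ$ there is a largest point of $L_\phi$ that is $\leq\nu$. If $t_\phi(\nu)$ denotes its skewness, then $\nu(\phi)=\ord_0(\phi)\,t_\phi(\nu)$.
\item The \emph{thinness} $A\colon\cQ\to[2,\infty)$ satisfies $A(\mu)-A(\nu)\geq\alpha(\mu)-\alpha(\nu)$ whenever $\nu\leq\mu$.
\end{enumerate}
\end{prop}

If $\psi\in R\smallsetminus\{0\}$ has irreducible factors $\phi_1,\dots,\phi_k$, repeated according to multiplicity, then
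\begin{equation}\label{eq:value}
\nu(\psi)=\sum_i\ord_0(\phi_i)\,t_{\phi_i}(\nu).
\end{equation}
We call the $L_{\phi_i}$ the \emph{rays of $\psi$}.

\subsection{The angular distance}
Measuring lengths by $\log\alpha$ gives the metric
\[
\rho(\nu,\mu):=\log\frac{\alpha(\nu)}{\alpha(\nu\wedge\mu)}+\log\frac{\alpha(\mu)}{\alpha(\nu\wedge\mu)},
\]
which makes $\cQ$ an $\R$-tree. All topological terms refer to $\rho$. The segment $[\nu,\mu]$ descends from $\nu$ to $\nu\wedge\mu$ and then ascends to $\mu$. It consists of the points $\eta$ with $\rho(\nu,\eta)+\rho(\eta,\mu)=\rho(\nu,\mu)$. Each ray is isometric to $[0,\infty)$, so closed bounded subsets of a finite union of rays are compact.

\begin{lem}\label{lem:ratio}
For $\nu,\mu\in\cQ$, the least constant $\beta$ such that $\nu\leq\beta\mu$ is $\alpha(\nu)/\alpha(\nu\wedge\mu)$.
\end{lem}

\begin{proof}
If $\nu\leq\mu$, the least constant is $1$ by the normalization. Suppose that $\nu\wedge\mu<\nu$, and let $\phi$ be irreducible. If $L_\phi$ misses $(\nu\wedge\mu,\nu]$, then $t_\phi(\nu)\leq t_\phi(\mu)$. Otherwise $t_\phi(\mu)=\alpha(\nu\wedge\mu)$ and $t_\phi(\nu)\leq\alpha(\nu)$, with equality when $\nu\in L_\phi$. Now apply \eqref{eq:value}.
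\end{proof}

In particular $\ord_0\leq\nu\leq\alpha(\nu)\ord_0$, and $\nu\mapsto\log\nu(\psi)$ is $1$-Lipschitz for every nonzero $\psi\in\fm$.

\subsection{Directions}
A \emph{direction} at $\mu\in\cQ$ is a connected component of $\cQ\smallsetminus\{\mu\}$. Two points lie in the same direction exactly when the segment joining them avoids $\mu$. If $\mu\neq\ord_0$, the direction containing the root is $\{\nu:\nu\not\geq\mu\}$. Every direction not containing the root consists of points $>\mu$ and is upward closed.

\begin{lem}\label{lem:affine}
Let $\psi_1,\dots,\psi_k\in\fm$ be nonzero, and set $h(\nu):=\min_i\nu(\psi_i)$.
\begin{enumerate}
\item If a direction $U$ at $\mu$ meets no ray of any $\psi_i$, then $h$ is constant on $U\cup\{\mu\}$.
\item For each irreducible $\phi\in\fm$ there is a finite set $\Sigma$ such that, for every interval $I\subset[1,\infty)$ disjoint from $\Sigma$, the restriction of $h$ to $t_\phi^{-1}(I)$ is an affine function of $t_\phi$.
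\end{enumerate}
\end{lem}

\begin{proof}
Let $\phi'$ be an irreducible factor of some $\psi_i$. In (1), the direction $U$ does not contain the root. Each $\nu\in U$ is therefore $>\mu$, and $(\mu,\nu]$ misses $L_{\phi'}$. Hence $t_{\phi'}(\nu)=t_{\phi'}(\mu)$, and \eqref{eq:value} applies.

For (2), let $s$ be the skewness of the largest common point of $L_\phi$ and $L_{\phi'}$, with $s=\infty$ if the rays coincide. Then $t_{\phi'}(\nu)=\min\{t_\phi(\nu),s\}$ whenever $t_\phi(\nu)\neq s$. By \eqref{eq:value}, away from finitely many values of $t_\phi$, the function $h$ is a minimum of finitely many linear combinations of such expressions. This is a piecewise affine function of $t_\phi$ with finitely many pieces.
\end{proof}

\section{Dynamics on the tree}\label{sec:dyn}

Let $g=(g_1,g_2)\colon(\C^2,0)\to(\C^2,0)$ be a dominant germ. For $\nu\in\cQ$ set
\[
(g_*\nu)(\psi):=\nu(\psi\circ g),\qquad c(g,\nu):=\min\{\nu(g_1),\nu(g_2)\},\qquad g_\bullet\nu:=\frac{g_*\nu}{c(g,\nu)}.
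\]
Then $c(g,\ord_0)=c(g)$ and $(g^n)_\bullet=(g_\bullet)^n$. For the next statement, see \cite[Proposition 2.4]{FJ07} and \cite[Proposition 1.9]{Fav10}.

\begin{prop}\label{prop:map}
The map $g_\bullet$ sends $\cQ$ into $\cQ$ and has finite fibers. Every $\nu\in\cQ$ satisfies the \emph{Jacobian formula}
\[
c(g,\nu)A(g_\bullet\nu)=A(\nu)+\nu(J_g).
\]
\end{prop}

\begin{lem}\label{lem:nonexp}
One has $\rho(g_\bullet\nu,g_\bullet\mu)\leq\rho(\nu,\mu)$ for all $\nu,\mu\in\cQ$. In particular, if $g_\bullet$ fixes $\nu$ and $\mu$, then it fixes $[\nu,\mu]$ pointwise.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:ratio}, $e^{\rho(\nu,\mu)}$ is the least product $\beta\beta'$ with $\nu\leq\beta\mu$ and $\mu\leq\beta'\nu$. The map $g_*$ preserves these two inequalities, and rescaling either valuation does not change the least product. The last assertion follows from the metric description of segments.
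\end{proof}

\begin{lem}\label{lem:drift}
If $g_\bullet\eta\neq\eta$, then every orbit of $g_\bullet$ meets the direction at $\eta$ that contains $g_\bullet\eta$.
\end{lem}

\begin{proof}
Suppose that an orbit $(\mu_n)$ avoids this direction. Then $\eta\in[\mu_{n+1},g_\bullet\eta]$, so
\[
\rho(\mu_{n+1},\eta)+\rho(\eta,g_\bullet\eta)=\rho(\mu_{n+1},g_\bullet\eta)\leq\rho(\mu_n,\eta)
\]
for all $n$. This would make $\rho(\mu_n,\eta)$ negative for large $n$.
\end{proof}

From now on $f$ is as in Theorem~\ref{thm:main}, and $\nu_n:=f_\bullet^n\ord_0$. By definition,
\begin{equation}\label{eq:cocycle}
f^n_*\ord_0=c_n\nu_n\qquad\text{and}\qquad c_{n+j}=c_n\,c(f^j,\nu_n)\qquad(n,j\geq0).
\end{equation}

\section{The case of no fixed valuation}\label{sec:nofix}

\begin{prop}\label{prop:nofix}
If $f_\bullet$ has no fixed point in $\cQ$, then $c_{n+1}/c_n$ is eventually constant.
\end{prop}

\begin{proof}
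Fix $K>c_1\alpha(\nu_1)$. Evaluating the inequality $f_*\ord_0\leq c_1\alpha(\nu_1)\ord_0$ on the components of $f^n$ gives
\[
c(f,\nu_n)=c_{n+1}/c_n<K\qquad\text{for all }n.
\]
Let $T$ be the set of points of skewness $\leq K$ on the rays of $f_1f_2$. The set $\{\mu\in T:f_\bullet\mu\geq\mu\}$ is compact and contains the root. Choose in it a point $\mu$ of largest skewness. By hypothesis $f_\bullet\mu>\mu$. Let $U$ be the direction at $\mu$ containing $f_\bullet\mu$. By Lemma~\ref{lem:drift}, $\nu_N\in U$ for some $N$.

We claim that $U$ misses $T$. Otherwise $T$ contains a point $\mu'\in(\mu,f_\bullet\mu)$ so close to $\mu$ that
\[
\rho(f_\bullet\mu',f_\bullet\mu)\leq\rho(\mu',\mu)<\rho(\mu',f_\bullet\mu).
\]
Then $f_\bullet\mu'$ and $f_\bullet\mu$ lie in the same direction at $\mu'$. Hence $f_\bullet\mu'>\mu'$, contrary to the choice of $\mu$.

By the claim, a ray of $f_i$ can meet $U$ only if it passes through $\mu$ and $\alpha(\mu)=K$. In that case $\nu(f_i)\geq K$ on $U\cup\{\mu\}$. If no ray of $f_i$ meets $U$, then $\nu(f_i)$ is constant on $U\cup\{\mu\}$ by Lemma~\ref{lem:affine}(1). Since $c(f,\nu_N)<K$, it follows that $c(f,\cdot)$ equals a constant $\lambda$ on $U\cup\{\mu\}$. For $\nu\in U$ we obtain
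\[
f_\bullet\nu=\lambda^{-1}f_*\nu\geq\lambda^{-1}f_*\mu=f_\bullet\mu,
\]
so $f_\bullet\nu\in U$. Thus $\nu_n\in U$ and $c_{n+1}=\lambda c_n$ for all $n\geq N$.
\end{proof}

\section{The case of a fixed valuation}\label{sec:fix}

Throughout this section we assume that $f_\bullet$ fixes a point $\xi\in\cQ$.

\subsection{A bound on periods}
The classification in \cite[Theorem 3.1]{GR14} implies that all periods in $\cQ$ are at most $2$. Any bound is enough for our purposes, and a crude one can be proved directly. This is our only use of the Jacobian formula.

\begin{prop}\label{prop:periods}
Every periodic point of $f_\bullet$ in $\cQ$ has period at most $A(\xi)+1$.
\end{prop}

\begin{proof}
Consider a cycle of length $r\geq2$, and set $g=f^r$. If $g_\bullet\nu=\nu$, then
\[
c(g^k)\leq c(g^k,\nu)=c(g,\nu)^k\leq\alpha(\nu)\,c(g^k)\qquad\text{for all }k.
\]
Hence $\lambda:=c(g,\nu)$ is the same for all fixed points $\nu$ of $g_\bullet$, and $\lambda>1$ because $c(g^k)\to\infty$. The Jacobian formula becomes
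\begin{equation}\label{eq:fixed}
\nu(J_g)=(\lambda-1)A(\nu)\qquad\text{whenever }g_\bullet\nu=\nu.
\end{equation}

By Lemma~\ref{lem:nonexp}, the points of the cycle are all at the same distance from $\xi$. At most one of them is therefore $\leq\xi$, and we may pick $r-1$ of them, $\mu_1,\dots,\mu_{r-1}$, that are not. No ray contains two of these, since $\mu_i<\mu_j$ would put $\mu_i$ on $[\xi,\mu_j)$.

Let $k_i$ be the sum of $\ord_0(\phi)$ over the irreducible factors $\phi$ of $J_g$, counted with multiplicity, whose ray contains $\mu_i$. The segment $[\xi\wedge\mu_i,\mu_i]$ is non-degenerate, and $g_\bullet$ fixes it pointwise by Lemma~\ref{lem:nonexp}. For $\nu<\mu_i$ close enough to $\mu_i$, equations \eqref{eq:value} and \eqref{eq:fixed} give
\[
k_i\big(\alpha(\mu_i)-\alpha(\nu)\big)=\mu_i(J_g)-\nu(J_g)=(\lambda-1)\big(A(\mu_i)-A(\nu)\big).
\]
By Proposition~\ref{prop:tree}(3), $k_i\geq\lambda-1$. Each factor of $J_g$ contributes to at most one $k_i$, so
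\[
(r-1)(\lambda-1)\leq\sum_ik_i\leq\ord_0(J_g)\leq\xi(J_g)=(\lambda-1)A(\xi).\qedhere
\]
\end{proof}

\subsection{The position of the orbit}
By Proposition~\ref{prop:periods}, there is an integer $q\geq1$ such that $f_\bullet^q$ fixes every periodic point. The set $P\subset\cQ$ of periodic points is therefore closed. For $\mu\in P$ the distance $\rho(\nu_{qn},\mu)$ is non-increasing in $n$, and we denote its limit by $D(\mu)$.

\begin{lem}\label{lem:directions}
Let $\mu\in P$, and let $U$ be a direction at $\mu$ that contains $\nu_{qn}$ for infinitely many $n$. Then there are positive multiples $N$ and $m$ of $q$ such that $\nu_{N+km}\in U$ for all $k\geq0$.
\end{lem}

\begin{proof}
Write $g=f^q$ and $\mu_n=\nu_{qn}$. No $\mu_n$ equals $\mu$, since $g_\bullet\mu=\mu$. The set $Z:=g_\bullet^{-1}(\mu)\smallsetminus\{\mu\}$ is finite, so there is a $\delta>0$ with $\rho(\zeta,\mu)\geq\delta$ for all $\zeta\in Z$. If $(\mu,\mu_n]$ contains some $\zeta\in Z$, then
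\[
\rho(\mu_{n+1},\mu)\leq\rho(\mu_n,\zeta)\leq\rho(\mu_n,\mu)-\delta.
\]
This happens only finitely often, so $(\mu,\mu_n]$ misses $Z$ for all $n\geq n_0$, say.

Suppose that $n,n'\geq n_0$ and that $\mu_n,\mu_{n'}$ lie in the same direction at $\mu$. Then $[\mu_n,\mu_{n'}]$ is contained in $(\mu,\mu_n]\cup(\mu,\mu_{n'}]$, so its image under $g_\bullet$ is a connected set avoiding $\mu$. Hence $\mu_{n+1}$ and $\mu_{n'+1}$ also share a direction. Now choose $n'>n>n_0$ with $\mu_n,\mu_{n'}\in U$. By induction $\mu_{n+i}$ and $\mu_{n'+i}$ share a direction for all $i\geq0$, and we may take $N=qn$ and $m=q(n'-n)$.
\end{proof}

\begin{prop}\label{prop:center}
Let $T$ be a finite union of rays with $\xi\in T$. There is a point $\nu_\star\in P\cap T$ for which one of the following holds.
\begin{enumerate}
\item For each large $n$, either $\nu_{qn}=\nu_\star$ or $\nu_{qn}$ lies in a direction at $\nu_\star$ that misses $T$.
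\item There are a direction $U$ at $\nu_\star$ that meets $T$, and positive multiples $N,m$ of $q$, such that $\nu_{N+km}\in U$ for all $k\geq0$. Moreover, no point of $U\cap T$ lies on all the segments $[\nu_\star,\nu_{N+km}]$, $k\geq0$.
\end{enumerate}
\end{prop}

\begin{proof}
The triangle inequality gives $|D(\mu)-D(\mu')|\leq\rho(\mu,\mu')\leq D(\mu)+D(\mu')$ on $P$. Thus $D$ is continuous and has bounded sublevel sets. Since $P$ is closed, $D$ attains its minimum over $P\cap T$ at some point $\nu_\star$.

Suppose that (1) fails. Only finitely many directions at $\nu_\star$ meet $T$, so one of them, $U$, contains $\nu_{qn}$ for infinitely many $n$. Let $N$ and $m$ be given by Lemma~\ref{lem:directions}.

Assume that some $\eta\in U\cap T$ lies on every segment $[\nu_\star,\nu_{N+km}]$, and let $V$ be the direction at $\eta$ containing $\nu_\star$. Since $\rho(f_\bullet^m\eta,\nu_\star)\leq\rho(\eta,\nu_\star)$, the point $f_\bullet^m\eta$ belongs to $V\cup\{\eta\}$. But the $f_\bullet^m$-orbit of $\nu_N$ avoids $V$, so Lemma~\ref{lem:drift} forces $f_\bullet^m\eta=\eta$. Thus $\eta\in P\cap T$, and
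\[
D(\eta)=\lim_{k\to\infty}\rho(\nu_{N+km},\eta)=D(\nu_\star)-\rho(\nu_\star,\eta)<D(\nu_\star).
\]
This contradicts the choice of $\nu_\star$.
\end{proof}

\section{Proof of Theorem A}\label{sec:proof}

Suppose first that $c_{n+m}=\lambda c_n$ for some $m\geq1$, some real $\lambda$ and all large $n$. For such an $n$, the number $\lambda^kc_n$ is a positive integer for every $k$. Hence $\lambda\in\Z$, and the theorem holds with $a=\lambda$ and $b=0$. By Proposition~\ref{prop:nofix}, we may therefore assume that $f_\bullet$ has a fixed point $\xi\in\cQ$.

Let $q$ be as in \S\ref{sec:fix}. Let $T$ be the union of a ray through $\xi$ and the rays of the components of $f,f^2,\dots,f^q$. We take $\nu_\star$ from Proposition~\ref{prop:center} and treat its two alternatives in turn.

\smallskip
\textbf{Case 1:} Suppose that alternative (1) holds. Lemma~\ref{lem:affine}(1) and \eqref{eq:cocycle} give $c_{qn+j}=c(f^j,\nu_\star)\,c_{qn}$ for $0\leq j\leq q$ and all large $n$. Hence $c_{n+q}=c(f^q,\nu_\star)\,c_n$ for all large $n$, and we are done.

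\smallskip
\textbf{Case 2:} Suppose that alternative (2) holds, and write $w_k:=\nu_{N+km}$. Choose a ray $L_\phi\subset T$ that passes through $\nu_\star$ and meets $U$. (If $U$ contains the root, take any ray of $T$ through $\nu_\star$; otherwise take any ray of $T$ meeting $U$.) Put $t=t_\phi$ and $t_\star=\alpha(\nu_\star)$. Then $U$ is one of the two sets $\{t<t_\star\}$ and $\{t>t_\star\}$.

For $\eta\in L_\phi\cap U$, let $W\subset U$ be the set of $\nu\in\cQ$ such that $t(\nu)$ lies strictly between $t_\star$ and $\alpha(\eta)$. By Lemma~\ref{lem:affine}(2), we can fix $\eta$ so close to $\nu_\star$ that
\begin{equation}\label{eq:functions}
\nu(\phi\circ f^m)\qquad\text{and}\qquad c(f^j,\nu),\quad 0\leq j\leq m,
\end{equation}
are affine functions of $t(\nu)$ on $W$. Every $\nu\in U\smallsetminus W$ satisfies $\eta\in[\nu_\star,\nu]$. By the last assertion of alternative (2), some $w_k$ therefore lies in $W$.

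We next check that $w_k\in W$ implies $w_{k+1}\in W$. On $W$, the quantity
\[
t(f_\bullet^m\nu)=\frac{\nu(\phi\circ f^m)}{\ord_0(\phi)\,c(f^m,\nu)}
\]
depends only on $t(\nu)$. Hence $t(w_{k+1})=t(f_\bullet^m\bar w)$, where $\bar w$ is the point of $L_\phi$ of skewness $t(w_k)$. Since $\log t$ is $1$-Lipschitz and $f_\bullet^m\nu_\star=\nu_\star$,
\[
|\log t(w_{k+1})-\log t_\star|\leq\rho(f_\bullet^m\bar w,\nu_\star)\leq\rho(\bar w,\nu_\star)<|\log\alpha(\eta)-\log t_\star|.
\]
As $w_{k+1}\in U$, this shows that $w_{k+1}\in W$. After increasing $N$ by a multiple of $m$, we may assume that $w_k\in W$ for all $k\geq0$.

Now consider the integer vectors
\[
v_k:=\big(c_{N+km},\ \ord_0(\phi\circ f^{N+km})\big)=c_{N+km}\cdot\big(1,\ \ord_0(\phi)\,t(w_k)\big).
\]
Evaluate the affine functions \eqref{eq:functions} at $w_k$ and multiply by $c_{N+km}$. By \eqref{eq:cocycle}, we obtain a real $2\times2$ matrix $M$ and linear forms $\ell_j$, all independent of $k$, such that
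\[
v_{k+1}=Mv_k\qquad\text{and}\qquad c_{N+km+j}=\ell_j(v_k)\quad(0\leq j<m).
\]
The subgroup of $\Z^2$ generated by the $v_k$ is free of rank at most $2$, and $M$ maps it into itself. The Cayley--Hamilton theorem on this subgroup gives $a,b\in\Z$ with $v_{k+2}=av_{k+1}+bv_k$ for all $k\geq0$. Applying each $\ell_j$ yields $c_{n+2m}=ac_{n+m}+bc_n$ for all $n\geq N$. \qed

\begin{rem}
The ground field and the convergence of $f$ enter only through Propositions~\ref{prop:tree} and~\ref{prop:map}. Like the proof in \cite{GR14}, the argument therefore applies to formal germs over an algebraically closed field of characteristic $0$.
\end{rem}

\section{Examples}\label{sec:ex}

The first example illustrates Case 2 above. The second shows what goes wrong in positive characteristic.

\begin{ex}
The germ $f=(-x(x+y^2),\,x+y^2)$ belongs to a family studied in \cite[\S7]{GR14}. Its second iterate is $f^2=(xy^2(x+y^2)^2,\,y^2(x+y^2))$. Take $\phi=x$, so that $t=\nu(x)$, and let $W=\{1<t<2\}$. For $\nu\in W\cup\{\ord_0\}$ we have $\nu(y)=1$ and $\nu(x+y^2)=t$, whence
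\[
c(f,\nu)=t,\qquad c(f^2,\nu)=2+t,\qquad \nu(x\circ f^2)=2+3t.
\]
The map $t\mapsto(2+3t)/(2+t)$ sends $[1,2)$ into $(1,2)$, so $\nu_{2k}\in W$ for $k\geq1$. Here $m=2$ and $M=\left(\begin{smallmatrix}2&1\\2&3\end{smallmatrix}\right)$. The sequence $(c_n)_{n\geq0}$ begins $1,1,3,5,11,21$ and satisfies $c_{n+4}=5c_{n+2}-4c_n$.
\end{ex}

\begin{ex}
Over a field of characteristic $p>0$, let $f=(x^p,\,y^p+x^{p-1}(1+y))$. Shibata \cite[Example 6.1]{Shi26} computes
\[
f^n=\Big(x^{p^n},\ y^{p^n}+\sum_{j=0}^{n-1}\binom njx^{p^n-p^j}(1+y^{p^j})\Big)
\]
and $c(f^n)=p^ns_k$, where $p^k$ is the largest power of $p$ dividing $n$ and $s_k=1-p^{-p^k}$. He deduces that $c(f^n)$ does not eventually satisfy any linear recursion.

Let $\nu$ be the normalized monomial valuation with $\nu(y)/\nu(x)=s$. Its value on the sum over $j$ is $p^ns_k\nu(x)$, so $f_\bullet^n$ fixes $\nu$ if $s<s_k$ and moves it if $s>s_k$. Thus $\nu$ is fixed when $s<s_0$, and has exact period $p^k$ when $s_{k-1}<s<s_k$. The periods are unbounded, so Proposition~\ref{prop:periods} fails. Nor is the set of periodic points closed: it accumulates at $\ord_0$, which is not periodic.
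\end{ex}

\begin{thebibliography}{GR21}

\bibitem[Bir57]{Bir57}
G.~Birkhoff, \emph{Extensions of Jentzsch's theorem}, Trans. Amer. Math. Soc. \textbf{85} (1957), 219--227.

\bibitem[Ede72]{Ede72}
M.~Edelstein, \emph{The construction of an asymptotic center with a fixed-point property}, Bull. Amer. Math. Soc. \textbf{78} (1972), 206--208.

\bibitem[Fav10]{Fav10}
C.~Favre, \emph{Holomorphic self-maps of singular rational surfaces}, Publ. Mat. \textbf{54} (2010), 389--432.

\bibitem[FJ04]{FJ04}
C.~Favre and M.~Jonsson, \emph{The valuative tree}, Lecture Notes in Math. 1853, Springer, Berlin, 2004.

\bibitem[FJ07]{FJ07}
C.~Favre and M.~Jonsson, \emph{Eigenvaluations}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{40} (2007), 309--349.

\bibitem[FJ11]{FJ11}
C.~Favre and M.~Jonsson, \emph{Dynamical compactifications of $\C^2$}, Ann. of Math. (2) \textbf{173} (2011), 211--248.

\bibitem[GR14]{GR14}
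W.~Gignac and M.~Ruggiero, \emph{Growth of attraction rates for iterates of a superattracting germ in dimension two}, Indiana Univ. Math. J. \textbf{63} (2014), 1195--1234; arXiv:1209.3450.

\bibitem[GR21]{GR21}
W.~Gignac and M.~Ruggiero, \emph{Local dynamics of non-invertible maps near normal surface singularities}, Mem. Amer. Math. Soc. \textbf{272} (2021), no.~1337; arXiv:1704.04726.

\bibitem[Jon15]{Jon15}
M.~Jonsson, \emph{Dynamics on Berkovich spaces in low dimensions}, in Berkovich spaces and applications, Lecture Notes in Math. 2119, Springer, Cham, 2015, 205--366.

\bibitem[Shi26]{Shi26}
T.~Shibata, \emph{Attraction rates of local endomorphisms of two-dimensional regular local rings}, preprint (2026), arXiv:2612.16557.

\end{thebibliography}

\end{document}
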